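\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\tnrm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ou}{\omega_1}
\newcommand{\ro}{\varrho}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Arbitrary distortion of non-separable reflexive Banach spaces}
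\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reflexive Banach space with an unconditional basis of length $\omega_1$, and every UMD space of density $\omega_1$, is arbitrarily $\omega_1$-distortable: it has equivalent norms with arbitrarily large distortion on all of its non-separable subspaces. After adding $\aleph_2$ Cohen reals, the same holds for \emph{every} reflexive space of density $\omega_1$. Thus it is consistent that no non-separable reflexive space has bounded $\omega_1$-distortion. In these results reflexivity cannot be replaced by the absence of $c_0(\omega_1)$ and $\ell_1(\omega_1)$: the $\ell_1$-sum of the spaces $\ell_{1+1/j}(\omega_1)$ contains neither, and it is not $\omega_1$-distortable at all.
\end{abstract}

\maketitle

\section{Introduction}

The distortion problem asks when a norm can be replaced by an equivalent one so that the change remains visible on every infinite dimensional subspace. James \cite{jam} proved that this is impossible for $c_0$ and $\ell_1$. By the work of Milman \cite{mil} and of Odell and Schlumprecht \cite{od-sch}, every infinite dimensional Banach space contains one of these two spaces or a distortable subspace. It is much harder to obtain arbitrarily large distortion. The results of \cite{mil-tom}, \cite{mau1} and \cite{tom} give arbitrarily distortable subspaces in all spaces of non-trivial type, but their arguments stop at asymptotic $\ell_1$ and asymptotic $c_0$ spaces, such as Tsirelson's space and its dual. This paper treats the non-separable form of the problem, which Lopez-Abad and Todorcevic \cite{lop-tod} introduced in their study of long unconditional basic sequences.

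Recall from \cite{lop-tod} that to an equivalent norm $\tnrm{\cdot}$ on a non-separable Banach space $X$ one associates the number
$$d_{\ou}(X,\tnrm{\cdot})=\inf_Y\ \sup\Big\{\frac{\tnrm x}{\tnrm y}:x,y\in S_Y\Big\}.$$
Here $Y$ runs over the non-separable subspaces of $X$, and $S_Y$ is the unit sphere of $Y$ in the original norm. The space is \emph{$\ou$-distortable} if this number exceeds $1$ for some equivalent norm, and \emph{arbitrarily $\ou$-distortable} if it can be made as large as we wish. The latter property is an isomorphic invariant and passes to non-separable subspaces. It holds for the reflexive space of \cite{arg-lop-tod} and for the $c_0$-saturated space of \cite{lop-tod}, and it holds for $\ell_2(\ou)$ because $\ell_2$ is arbitrarily distorted by symmetric norms \cite{mau2}. For the distortion of Lipschitz functions on $c_0(\Gamma)$, see \cite{haj-nov}. In each of these cases the construction depends on the particular form of the space.

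We show that arbitrary $\ou$-distortion is a general phenomenon. Our first result, Theorem \ref{thm:unc}, is that \emph{every reflexive space with an unconditional decomposition of length $\ou$ into separable subspaces is arbitrarily $\ou$-distortable}. Nothing is assumed about type, cotype or asymptotic structure, so spaces of Tsirelson type cause no exception. In particular, a space with an unconditional basis of length $\ou$ either contains $c_0$ or $\ell_1$, or is arbitrarily $\ou$-distortable. The theorem also covers all UMD spaces of density $\ou$, because these turn out to have such a decomposition.

The second result, Theorem \ref{thm:cohen}, removes unconditionality: \emph{after adding at least $\aleph_2$ Cohen reals, every reflexive space of density $\ou$ is arbitrarily $\ou$-distortable}. So one cannot construct in ZFC a non-separable reflexive space of bounded $\ou$-distortion. We do not know whether the conclusion of this theorem is provable in ZFC. All our other results are proved in ZFC.

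Both theorems exclude the separable spaces $c_0$ and $\ell_1$, while the separable theory suggests that the only obstructions should be $c_0(\ou)$ and $\ell_1(\ou)$. The third result, Theorem \ref{thm:example}, shows that this is false: \emph{the space $(\sum_j\ell_{1+1/j}(\ou))_{\ell_1}$ contains neither $c_0$ nor $\ell_1(\ou)$, and it is not $\ou$-distortable}.

The first proof uses a variant of the separated sequences of \cite{lop-tod}. There they make the norming set so thin that the space is $c_0$-saturated. Here we use them in an arbitrary given space, to produce a set of vectors which comes close to every non-separable subspace and yet is thin on every block sequence. We combine this with Pt\'ak's convex means \cite{ptak} and with Lozanovskii's factorization \cite{loz}, whose use in distortion goes back to \cite{od-sch}. In the second proof, Brouwer's theorem takes the place of unconditionality. The third is an iteration of James' blocking argument.

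\section{Definition of the distorting norms}

All spaces are real and all subspaces are closed. Throughout this section, $X$ is a reflexive space of density $\ou$. For finite sets of ordinals, $s<t$ means that every element of $s$ is below every element of $t$.

\begin{definition}\label{def:res}
A \emph{resolution} of $X$ is a family $(P_\ga)_{\ga\le\ou}$ of projections of norm at most one such that

\noindent (i) $P_0=0$, $P_{\ou}$ is the identity, and $P_\be P_\ga=P_{\min\{\be,\ga\}}$;

\noindent (ii) $P_\ga X$ is separable for $\ga<\ou$, and $\ga\mapsto P_\ga x$ is norm continuous for every $x$.

\noindent We write $x(\ga)=(P_{\ga+1}-P_\ga)x$ and $\supp x=\{\ga:x(\ga)\ne0\}$, and we use the adjoint projections to define the support of a functional. A \emph{block sequence} is a sequence of non-zero finitely supported vectors with $\supp z_1<\supp z_2<\cdots$. The resolution is \emph{unconditional} if, for every $s\subseteq\ou$, the map $x\mapsto\sum_{\ga\in s}x(\ga)$ extends from the finitely supported vectors to a projection $P_s$ of norm at most one.
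\end{definition}

Every reflexive space of density $\ou$ has a resolution \cite{ami-lin}. A space with an unconditional Schauder decomposition of length $\ou$ into separable subspaces has an unconditional resolution after an equivalent renorming.

Fix a resolution. For each $\ga<\ou$ choose countable dense rational subspaces $D_\ga$ of $(P_{\ga+1}-P_\ga)X$ and $D_\ga^*$ of $(P^*_{\ga+1}-P^*_\ga)X^*$. Let $D$ and $D^*$ be their algebraic sums.

\begin{remark}\label{rem:basic}
(a) By (ii) and transfinite induction, $D$ is dense in $X$. The annihilator of $D^*$ in $X$ is trivial, so $D^*$ is norm dense in $X^*$ by reflexivity. Hence a bounded sequence is weakly null whenever each ordinal belongs to only finitely many of its supports.

\noindent (b) If a block sequence has bounded partial sums, then they converge. Indeed, they are of the form $P_{\ga_n}u$, where $(\ga_n)$ is increasing and $u$ is one of their weak cluster points.

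\noindent (c) A non-separable subspace $Y$ contains, for each $\ga<\ou$, a unit vector $x$ with $P_\ga x=0$. Otherwise the adjoint of $P_\ga|_Y:Y\to P_\ga X$ would have dense range, and $Y^*$ would be separable. Consequently $S_Y$ can be approached arbitrarily well by vectors of $D$ supported in $[\ga,\ou)$.

\noindent (d) Let $0<\de\le 1$, and let $(z_n)_{n\in S}$, $S\subseteq\N=\{1,2,\dots\}$, be a block sequence with
\begin{equation}\label{eq:close}
\dist(z_n,S_Y)\le\de2^{-n-2}\qquad(n\in S).
\end{equation}
Then $1/2\le\nrm{z_n}\le2$, so the coefficients of any $u=\sum a_nz_n$ satisfy $|a_n|\le4\nrm u$. It follows that $\dist(u,Y)\le\de\nrm u$.
\end{remark}

All our distorting norms have the following form.

\begin{proposition}\label{prop:crit}
Let $0<\de\le1/24$ and $F\subseteq3B_{X^*}$, and set
$$\tnrm x=\max\Big\{\de\nrm x,\ \sup_{f\in F}|f(x)|\Big\}.$$
Suppose that for every non-separable subspace $Y$ there are non-zero $u,v\in X$ such that $\dist(u,Y)\le\de\nrm u$, $\dist(v,Y)\le\de\nrm v$, and
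$$\sup_{f\in F}|f(u)|\ge\tfrac12\nrm u,\qquad\sup_{f\in F}|f(v)|\le2\de\nrm v.$$
Then $d_{\ou}(X,\tnrm\cdot)\ge1/(32\de)$.
\end{proposition}

\begin{proof}
Normalize $u$ and $v$, and choose $x,y\in S_Y$ with $\nrm{x-u},\nrm{y-v}\le2\de$. Since $\tnrm\cdot\le3\nrm\cdot$, we have $\tnrm x\ge1/2-6\de\ge1/4$ and $\tnrm y\le8\de$.
\end{proof}

\subsection{Separated sequences}
Fix a function $\ro:[\ou]^2\to\omega$ such that $\{\al<\be:\ro(\al,\be)\le k\}$ is finite for all $\be$ and $k$. It suffices to let $\ro(\cdot,\be)$ be an injection of $\be$ into $\omega$; the subadditivity used in \cite{lop-tod} is not needed. Fix also an enumeration of each $D_\ga$.

\begin{definition}\label{def:sep}
The \emph{complexity} $k(z)$ of $z\in D$ is the least integer $k$ such that

\noindent (i) $|\supp z|\le k$, and $\ro(\al,\be)\le k$ for all $\al<\be$ in $\supp z$;

\noindent (ii) for $\ga\in\supp z$, the vector $z(\ga)$ is among the first $k$ elements of $D_\ga$.

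\noindent A finite or infinite block sequence $(z_n)$ in $D$ is \emph{separated} if $1/2\le\nrm{z_n}\le2$ for all $n$, and
$$\ro(\al,\be)\ge\max\{k(z_1+\dots+z_{n-1}),\,k(z_n)\}$$
whenever $m<n$, $\al\in\supp z_m$ and $\be\in\supp z_n$.
\end{definition}

Note that $k(P_\ga z)\le k(z)$. Note also that, for given $\be$ and $k$, only finitely many $z\in D$ satisfy $\max\supp z=\be$ and $k(z)\le k$.

\begin{proposition}\label{prop:sep}
For every non-separable subspace $Y$ and every $0<\de\le1$, there is an infinite separated sequence satisfying \eqref{eq:close}.
\end{proposition}

\begin{proof}
For $n\in\N$ and $\ga<\ou$, use Remark \ref{rem:basic} (c) to choose $z_{n\ga}\in D$ supported in $[\ga,\ou)$ with $\dist(z_{n\ga},S_Y)\le\de2^{-n-2}$. For each $n$ there is an uncountable set $A_n\subseteq\ou$ on which $k(z_{n\ga})$ has a constant value $k_n$. For an integer $q$, consider the finite set
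$$c_q(z)=\{\al:\ \al<\be\text{ and }\ro(\al,\be)\le q\text{ for some }\be\in\supp z\}.$$
Choose an uncountable $A_{nq}\subseteq A_n$ such that the sets $c_q(z_{n\ga})$, $\ga\in A_{nq}$, form a $\Delta$-system. Let $\theta<\ou$ be above the roots of all these countably many $\Delta$-systems.

Suppose that $z_1,\dots,z_{n-1}$ have been chosen with supports above $\theta$, and put $q=k(z_1+\dots+z_{n-1})+k_n$. For all but finitely many $\ga\in A_{nq}$, the set $c_q(z_{n\ga})$ misses these supports. Take such a $\ga$ above $\theta$ and above these supports, and let $z_n=z_{n\ga}$.
\end{proof}

So sums of separated sequences come close to every non-separable subspace. We now show that they leave only a small trace on any fixed block sequence.

\begin{definition}\label{def:thin}
Suppose that the resolution is unconditional. Let $t_1<t_2<\cdots$ be non-empty finite subsets of $\ou$. Write $t_S=\bigcup_{i\in S}t_i$ for $S\subseteq\N$, and $\sigma(w)=\{i:t_i\cap\supp w\ne\emptyset\}$ for $w\in D$. A bounded set $W\subseteq D$ of vectors supported in $t_\N$ is \emph{thin over} $(t_i)$ if $0\in W$ and

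\noindent (i) $P_{t_S}w\in W$ for all $w\in W$ and $S\subseteq\N$;

\noindent (ii) for each $i$, only finitely many $w\in W$ have $\sigma(w)\subseteq[1,i]$;

\noindent (iii) there is no infinite set each of whose finite subsets is contained in some $\sigma(w)$, $w\in W$.
\end{definition}

\begin{lemma}\label{lem:thin}
Suppose that the resolution is unconditional, and fix $(t_i)$ as above and $K>0$. Let $W$ consist of $0$ and of all vectors
$$P_{t_S}(z_{m+1}+\dots+z_N),$$
where $S\subseteq\N$, $(z_n)_{n\le N}$ is a separated sequence with $\nrm{z_1+\dots+z_N}\le K$, and $z_m$ is its first term whose support meets $t_\N$. Then $W$ is thin over $(t_i)$.
\end{lemma}

\begin{proof}
Boundedness and (i) are clear. For (ii), let $w\in W$ have $\sigma(w)\subseteq[1,i]$, and let $\be\in\supp w$. With the notation of the statement, pick $\al\in t_\N\cap\supp z_m$. Then $\al<\be$, so both ordinals belong to the finite set $t_{[1,i]}$. By separation, $w(\be)$ is among the first $\ro(\al,\be)$ elements of $D_\be$. This leaves finitely many possibilities for $w$.

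Suppose that $\{i_1<i_2<\cdots\}$ violates (iii). For each $j$ we obtain a separated sequence whose sum $y^j$ has norm at most $K$, a point $\al^j_0\in t_\N$ in the support of one of its terms, and points $\al^j_l\in t_{i_l}$ $(1\le l\le j)$ in the supports of later terms. Since $\al_0^j<\al_1^j$, each $\al_l^j$ ranges over a finite set as $j$ varies. Passing to a subsequence, we may assume that for every $l\ge0$ we have $\al^j_l=\al_l$ for all large $j$.

For $l\ge1$, the support of the term containing $\al_l$ has at most $\ro(\al_0,\al_l)$ points, a bound independent of $j$. We can therefore choose a subsequence $\be_1<\be_2<\cdots$ of $(\al_l)$ such that, for each $r$ and all large $j$, the points $\be_1,\dots,\be_r$ belong to different terms of the $j$th sequence. By separation, for large $j$,
$$k(P_{\be_r+1}y^j)\le\ro(\be_r,\be_{r+1})\quad\text{and}\quad\max\supp P_{\be_r+1}y^j=\be_r.$$
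Hence these vectors take finitely many values. After another diagonalization, $P_{\be_r+1}y^j$ is equal to a fixed vector $u_r$ for all large $j$.

The $u_r$ are the partial sums of a block sequence, and $\nrm{u_r}\le K$. But the interval $(\be_{r-1},\be_{r+1}]$ contains the whole support of the term through $\be_r$. So $\nrm{u_{r+1}-u_{r-1}}\ge1/2$, contrary to Remark \ref{rem:basic} (b).
\end{proof}

\subsection{Norming functionals that avoid a given set}
We need functionals which norm a vector of a prescribed block subspace and are small on a prescribed set. The two lemmas that provide them use the following standard consequence of Mazur's theorem.

\smallskip
\noindent (M) \emph{If a uniformly bounded sequence of continuous functions on a compact space tends to $0$ pointwise, then it has convex combinations of arbitrarily small supremum norm.}

\begin{lemma}\label{lem:unc}
Suppose that the resolution is unconditional. Let $(z_i)$ be an infinite block sequence with supports $(t_i)$, and let $W$ be thin over $(t_i)$. Then there are a unit vector $u\in\langle z_i\rangle_{i\in\N}$ and $f\in B_{X^*}$ supported in $t_\N$ such that $f(u)\ge1/2$ and $|f(w)|\le2$ for all $w\in W$.
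\end{lemma}

\begin{proof}
For $w\in W$ put $\tau(w)=2-2^{-|\sigma(w)|}$. For $g\in B_{X^*}$ define $J(g)\subseteq\N$ recursively: $i\in J(g)$ if and only if some non-zero $w\in W$ satisfies
\begin{equation}\label{eq:jump}
\max\sigma(w)=i,\qquad\sigma(w)\cap J(g)\cap[1,i)=\emptyset,\qquad|g(w)|>\tau(w).
\end{equation}
This definition ensures that
\begin{equation}\label{eq:off}
|g(w)|\le\tau(w)\quad\text{whenever $w\in W$ and $\sigma(w)\cap J(g)=\emptyset$.}
\end{equation}

\begin{claim}
The closure $\mathcal J$ of $\{J(g):g\in B_{X^*}\}$ in $2^\N$ consists of finite sets.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $J(g_j)\to J$ with $J$ infinite. We may assume that $(g_j)$ converges weakly to some $g$. By \eqref{eq:off}, $|g(w)|\le\tau(w)$ whenever $w\in W$ and $\sigma(w)\cap J=\emptyset$.

Let $i\in J$. By Definition \ref{def:thin} (ii), one vector $w_i$ witnesses \eqref{eq:jump} for infinitely many $g_j$. Thus $\max\sigma(w_i)=i$, the set $\sigma(w_i)$ misses $J\cap[1,i)$, and $|g(w_i)|\ge\tau(w_i)$.

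By (i) and (ii) of that definition, we can pass to a subsequence of $(w_i)_{i\in J}$ along which $P_{t_{[1,l]}}w_i$ is eventually constant for every $l$. By (iii), these constant values stabilize, as $l$ grows, at some $w\in W$. Then $\sigma(w)\cap J=\emptyset$, and $w_i-w$ is weakly null by Remark \ref{rem:basic} (a). Moreover $|\sigma(w_i)|>|\sigma(w)|$ for large $i$. Hence
$$|g(w)|=\lim_i|g(w_i)|\ge2-2^{-|\sigma(w)|-1}>\tau(w),$$
a contradiction.
\end{proof}

Apply (M) to the coordinate functions on $\mathcal J$. We obtain a finite set $S$ and positive numbers $(p_i)_{i\in S}$ with sum $1$ such that $\sum_{i\in S\cap J}p_i\le1/2$ for all $J\in\mathcal J$.

Let $u=\sum_{i\in S}a_iz_i$ maximize $\prod_{i\in S}a_i^{p_i}$ subject to $a_i\ge0$ and $\nrm u\le1$. Then $\nrm u=1$ and all $a_i$ are positive. Differentiating along segments issuing from $u$, we see that $\sum_ip_ib_i/a_i\le1$ whenever $\nrm{\sum_{i\in S}b_iz_i}\le1$. By the Hahn--Banach theorem there is $g\in B_{X^*}$ with $g(a_iz_i)=p_i$ for $i\in S$.

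Set $R=\N\setminus J(g)$ and $f=P_{t_R}^*g$. Then $f(u)=\sum_{i\in S\cap R}p_i\ge1/2$. For $w\in W$ we have $|f(w)|=|g(P_{t_R}w)|\le2$, by \eqref{eq:off}.
\end{proof}

Without unconditionality we cannot delete the set $J(g)$ from a functional. In the next lemma the deletion is made on the side of the vector. The point is that $f$ has to be small on $L_n$ only for those $n$ that are used in $u$.

\begin{lemma}\label{lem:brouwer}
Let $(z_n)$ be an infinite block sequence and $\eta>0$. Let $(L_n)$ be a uniformly bounded sequence of non-empty finite subsets of $X$ such that $\max_{w\in L_n}|f(w)|\to0$ for every $f\in X^*$. Then there are a finite set $S\subseteq\N$, a unit vector $u\in\langle z_n\rangle_{n\in S}$ and $f\in B_{X^*}$ such that
$$f(u)\ge3/4\quad\text{and}\quad|f(w)|\le\eta\ \text{ for all }w\in\bigcup_{n\in S}L_n.$$
\end{lemma}

\begin{proof}
Let $\Sigma_N=\{a\in[0,1]^N:\sum a_n=1\}$. By (M), applied on the weakly compact set $B_{X^*}$, there are $N$ and $p\in\Sigma_N$ such that
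\begin{equation}\label{eq:mean}
\sum_{n\le N}p_n\max_{w\in L_n}|f(w)|\le\eta\qquad(f\in B_{X^*}).
\end{equation}
For $a\in\Sigma_N$ let $S(a)=\{n:a_n>0\}$, and let $x(a)$ be the normalization of $\sum a_nz_n$. Let $C(a)$ be $1/(4\eta)$ times the absolutely convex hull of $\bigcup_{n\in S(a)}L_n$.

Suppose that $\dist(x(a),C(a))\ge3/4$ for some $a$. Then some $f\in B_{X^*}$ satisfies $f(x(a))-\sup_{C(a)}f\ge3/4$. It follows that $f(x(a))\ge3/4$ and $\sup_{C(a)}f\le1/4$, so $S=S(a)$, $u=x(a)$ and $f$ are as required.

It remains to exclude the possibility that every $a\in\Sigma_N$ admits scalars $c=(c_{n,w})_{n\le N,\,w\in L_n}$ with
\begin{equation}\label{eq:wit}
\sum|c_{n,w}|\le\frac1{4\eta},\qquad c_{n,w}=0\text{ if }a_n=0,\qquad\Big\|x(a)-\sum c_{n,w}w\Big\|<\frac34.
\end{equation}
For fixed $a$ these conditions are convex in $c$, and for fixed $c$ they are open in $a$. A partition of unity therefore gives a continuous map $a\mapsto c(a)$ satisfying \eqref{eq:wit}. The vector $v(a)=\sum c_{n,w}(a)w$ has norm greater than $1/4$, so $m(a)=\sum|c_{n,w}(a)|$ is positive. Define
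$$\Phi(a)=\Big(\frac1{m(a)}\sum_{w\in L_n}|c_{n,w}(a)|\Big)_{n\le N}.$$
This is a continuous map of $\Sigma_N$ which sends every face into itself. By a well-known form of Brouwer's theorem, it is onto. Choose $a$ with $\Phi(a)=p$. Then \eqref{eq:mean} gives $\nrm{v(a)}\le m(a)\eta\le1/4$, a contradiction.
\end{proof}

\section{Main results}

\subsection{Unconditional decompositions}

\begin{theorem}\label{thm:unc}
Every reflexive space with an unconditional Schauder decomposition of length $\ou$ into non-zero separable subspaces is arbitrarily $\ou$-distortable.
\end{theorem}

\begin{proof}
We may assume that the space $X$ has an unconditional resolution. Fix $0<\de\le1/24$ and put $K=4/\de+2$. Let $F$ be the set of all $f\in B_{X^*}$ such that $|f(y)|\le4$ whenever $y$ is the sum of a finite separated sequence and $\nrm y\le K$. We verify the hypothesis of Proposition \ref{prop:crit}.

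Let $Y$ be a non-separable subspace, and let $(z_n)$ be given by Proposition \ref{prop:sep}. By Remark \ref{rem:basic} (d), every vector $u$ in its span satisfies $\dist(u,Y)\le\de\nrm u$.

By Remark \ref{rem:basic} (b), the partial sums of $(z_n)$ are unbounded. Let $v$ be the first one of norm at least $4/\de$. Then $\nrm v\le K$, so $|f(v)|\le4\le\de\nrm v$ for all $f\in F$.

Now let $t_i=\supp z_i$, let $W$ be the thin set of Lemma \ref{lem:thin}, and let $u$ and $f$ be given by Lemma \ref{lem:unc}. It suffices to show that $f\in F$. Let $(y_n)_{n\le N}$ be a separated sequence whose sum $y$ has norm at most $K$. If $\supp y$ misses $t_\N$, then $f(y)=0$. Otherwise let $y_m$ be the first term whose support meets $t_\N$. Then
$$|f(y)|\le|f(y_m)|+\big|f\big(P_{t_\N}(y_{m+1}+\dots+y_N)\big)\big|\le2+2.$$
So Proposition \ref{prop:crit} applies, and $\de$ can be taken arbitrarily small.
\end{proof}

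By a classical theorem of James, a space with an unconditional basis is reflexive unless it contains $c_0$ or $\ell_1$. This gives the following.

\begin{corollary}
A Banach space with an unconditional basis of length $\ou$ either contains $c_0$ or $\ell_1$, or is arbitrarily $\ou$-distortable.\qed
\end{corollary}

Recall that $X$ is a \emph{UMD space} if there is a constant $C$ such that $\nrm{\sum\vep_id_i}_{L_2(X)}\le C\nrm{\sum d_i}_{L_2(X)}$ for all finite $X$-valued martingale difference sequences $(d_i)$ and all signs $(\vep_i)$. Such spaces are reflexive (see \cite{pis}).

\begin{proposition}\label{prop:umd}
Every UMD space of density $\ou$ has an unconditional Schauder decomposition of length $\ou$ into non-zero separable subspaces.
\end{proposition}

\begin{proof}
Fix a resolution and $(D_\ga)$ as before. Let $(M_\xi)_{1\le\xi<\ou}$ be a continuous $\in$-chain of countable elementary submodels of a large $H_\lambda$ containing these objects. Put $c_0=0$ and $c_\xi=M_\xi\cap\ou$. Let $\xi_1<\dots<\xi_n$, let $x_i\in D$ be supported in $[c_{\xi_i},c_{\xi_i+1})$, and let $(\vep_i)$ be signs. It suffices to prove that $\nrm{\sum\vep_ix_i}\le C\nrm{\sum x_i}$, for then the non-zero spaces $(P_{c_{\xi+1}}-P_{c_\xi})X$ form the required decomposition.

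Fix rational numbers $a>\nrm{\sum x_i}$, $b<\nrm{\sum\vep_ix_i}$ and $R>\max\nrm{x_i}$. Let $T_n$ be the set of all $(y_1,\dots,y_n)\in D^n$ with $\nrm{y_i}<R$, $\nrm{\sum y_i}<a$ and $\nrm{\sum\vep_iy_i}>b$. For $i=n,\dots,2$, let $T_{i-1}$ be the set of all $(y_1,\dots,y_{i-1})$ such that for every $\ga<\ou$ there is $y_i\in D$ supported in $[\ga,\ou)$ with $(y_1,\dots,y_i)\in T_i$. All these sets belong to $M_1$.

If $i\ge2$ and $(x_1,\dots,x_i)\in T_i$, then $(x_1,\dots,x_{i-1})\in T_{i-1}$. Indeed, the latter sequence belongs to $M_{\xi_i}$, so by elementarity a counterexample $\ga$ could be found below $c_{\xi_i}$, whereas $x_i$ is supported in $[c_{\xi_i},\ou)$. Hence $(x_1)\in T_1$.

Fix $\eta>0$. The vectors that extend a given element of $T_{i-1}$ to an element of $T_i$ include a weakly null sequence. So some convex combination of them has norm at most $\eta$. Use the coefficients of these combinations as transition probabilities, starting at $x_1$. We get a random element $(y_1,\dots,y_n)$ of $T_n$ such that, for $i\ge2$, the conditional expectation of $y_i$ given $y_1,\dots,y_{i-1}$ has norm at most $\eta$. Subtracting these conditional expectations and applying the UMD inequality, we obtain $b-n\eta\le C(a+n\eta)$. Thus $b\le Ca$, as required.
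\end{proof}

\begin{corollary}
Every UMD space of density $\ou$ is arbitrarily $\ou$-distortable and contains an unconditional basic sequence of length $\ou$.\qed
\end{corollary}

\subsection{Arbitrary reflexive spaces}
Let $\CC_\kappa$ be the poset of finite partial functions from $\kappa$ to $2$. We use the following characterization of Cohen forcing (see \cite{kop} and \cite{bal-jec-zap}).

\smallskip
\noindent (C) \emph{Suppose that a poset is the union of a continuous increasing $\ou$-chain of countable complete suborders, and that it has no countable dense set below any condition. Then it is forcing equivalent to $\CC_{\ou}$.}

\begin{theorem}\label{thm:cohen}
Let $\kappa\ge\aleph_2$ and let $G$ be $\CC_\kappa$-generic over $V$. In $V[G]$, every reflexive Banach space of density $\ou$ is arbitrarily $\ou$-distortable.
\end{theorem}

\begin{proof}
In $V[G]$, fix such a space $X$, a resolution, the sets $D$ and $D^*$, and a rational number $0<\de\le1/24$. The graded rational vector spaces $D$ and $D^*$, with their norms and their pairing, are coded by a subset of $\ou$. So they belong to an intermediate model $V'$ generated by $\aleph_1$ of the Cohen reals, and $V[G]$ is a $\CC_\kappa$-generic extension of $V'$. We identify $X$ with the completion of $D$.

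In $V'$, let $\QQ$ be the set of all pairs $q=(F,B)$ such that

\noindent (i) $F$ is a finite subset of $D^*$ whose elements have norm at most $3$, and $B$ is a finite subset of $D$ whose elements have norm at most $1$;

\noindent (ii) $P_\ga^*F\subseteq F$ and $P_\ga B\subseteq B$ for all $\ga$;

\noindent (iii) $|f(y)|\le\de$ for all $f\in F$ and $y\in B$.

\noindent A condition is extended by enlarging both coordinates. Its support is the union of the supports of its members.

Let $\QQ_\ga$ be the countable set of conditions supported below $\ga$, and write $q|\ga=(P^*_\ga F,P_\ga B)\in\QQ_\ga$. If $q'\in\QQ_\ga$ extends $q|\ga$, then the coordinatewise union of $q$ and $q'$ is a condition. This is because $f(y)=(P_\ga^*f)(P_\ga y)$ as soon as one of $f$ and $y$ is supported below $\ga$. Thus each $\QQ_\ga$ is a complete suborder of $\QQ$.

By (C), $\QQ\times\CC_{\ou}$ is equivalent to $\CC_{\ou}$. Hence $V[G]=V'[H]$ for a filter $H$ which is generic over $V'$ for $\QQ\times\CC_\kappa$. Let $F_H$ and $B_H$ be the unions of the first and of the second coordinates of the $\QQ$-parts of its conditions. Then $|f(y)|\le\de$ for all $f\in F_H$ and $y\in B_H$. We show that $F_H$ satisfies the hypothesis of Proposition \ref{prop:crit}.

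Let $Y$ be a non-separable subspace of $X$, with name $\dot Y$. By Remark \ref{rem:basic} (c), some condition in $H$ forces that, for every $\ga$, the sphere $S_{\dot Y}$ is approached arbitrarily well by vectors of $D$ supported in $[\ga,\ou)$. Let $r_0$ be any extension of that condition. Until further notice we work in $V'$.

\begin{claim}
There are $\theta<\ou$, finite sets $d_1<d_2<\cdots$ above $\theta$, vectors $z_n\in D$, and extensions $p^n=((F^n,B^n),c^n)$ of $r_0$ such that

\noindent {\rm(a)} $\supp z_n\subseteq d_n$, and the support of $(F^n,B^n)$ is contained in $\theta\cup d_n$;

\noindent {\rm(b)} $p^n$ forces $\dist(z_n,S_{\dot Y})\le\de2^{-n-2}$;

\noindent {\rm(c)} for every non-empty finite $S\subseteq\N$, the coordinatewise union $p^S$ of $(p^n)_{n\in S}$ is a condition.
\end{claim}

\begin{proof}[Proof of Claim]
We define a decreasing sequence of conditions $r_n=(q_n,c_n)$. Given $r_{n-1}$, choose for each $\ga<\ou$ an extension $(q_{n\ga},c_{n\ga})$ of $r_{n-1}$ and a vector $z_{n\ga}\in D$ supported in $[\ga,\ou)$ for which (b) holds.

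By the $\Delta$-system lemma and the countability of the sets $\QQ_\be$, there are an uncountable set $A_n\subseteq\ou$ and $\theta_n<\ou$ with the following properties for $\ga\in A_n$. The sets $\supp q_{n\ga}\cup\supp z_{n\ga}$ form a $\Delta$-system whose root is below $\theta_n$ and whose remaining parts $d_{n\ga}$ are above $\theta_n$. The restriction $q_{n\ga}|\theta_n$ has a constant value $q_n$. The domains of the $c_{n\ga}$ form a $\Delta$-system, and on its root all $c_{n\ga}$ agree with one function $c_n$. Then $r_n=(q_n,c_n)$ extends $r_{n-1}$.

Put $\theta=\sup_n\theta_n$. Choose $\ga_n\in A_n$ above $\theta$ recursively, so that the sets $d_n=d_{n\ga_n}$ are successive and above $\theta$, and so that $\dom c_{n\ga_n}\setminus\dom c_n$ misses both $\bigcup_m\dom c_m$ and $\bigcup_{m<n}\dom c_{m\ga_m}$. Each step excludes only countably many elements of $A_n$. Let $p^n=(q_{n\ga_n},c_{n\ga_n})$ and $z_n=z_{n\ga_n}$.

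Properties (a) and (b) hold, and the functions $c^n$ are compatible. If $m\ne n$, $f\in F^m$ and $y\in B^n$, then $f(y)=(P^*_\theta f)(P_\theta y)$. Both $P^*_\theta f$ and $P_\theta y$ are members of $q_{\max\{m,n\}}$, so $|f(y)|\le\de$. This proves (c).
\end{proof}

By Remark \ref{rem:basic} (d), $p^S$ forces $\dist(u,\dot Y)\le\de\nrm u$ for every $u\in\langle z_n\rangle_{n\in S}$. We now extend such conditions in two ways. In each case we use the reflexivity of $X$ in $V[G]$ to find finitely many elements of $D$ and $D^*$ satisfying finitely many inequalities. These elements belong to $V'$ and satisfy the same inequalities there.

First, by Remark \ref{rem:basic} (b), there is $N$ with $\nrm{z_1+\dots+z_N}\ge6/\de$. Let $M$ be the least integer that is not smaller than this norm, and put $v=(z_1+\dots+z_N)/M$. Then $1/2\le\nrm v\le1$. If $n\le N$ and $f\in F^n$, then (a) gives
$$|f(P_\ga v)|=|f(P_\ga z_n)|/M\le6/M\le\de\qquad\text{for all }\ga.$$
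So we may add $v$ and all the $P_\ga v$ to the vectors of $p^{[1,N]}$. The resulting extension of $r_0$ forces that $v\in B_H$ and $\dist(v,\dot Y)\le\de\nrm v$.

Second, let $L_n=\{0\}\cup\{y-P_\theta y:y\in B^n\}$. These finite sets are uniformly bounded and supported in the disjoint sets $d_n$, so Lemma \ref{lem:brouwer} applies to them, with $\eta=\de/2$. Let $S$, $u$ and $f$ be the result. The functional $f-P^*_\theta f$ has norm at most $2$, and it agrees with $f$ on $u$ and on every $L_n$. By approximation we get $g\in D^*$ and a rational combination $u'$ of $(z_n)_{n\in S}$ such that
$$\nrm g\le3,\qquad P^*_\theta g=0,\qquad g(u')>\tfrac12\nrm{u'},\qquad|g(w)|\le\de\ \text{ for }w\in\bigcup_{n\in S}L_n.$$
If $n\in S$ and $y\in B^n$, then $P_\ga y\in B^n$ for all $\ga$, and therefore
$$|(P_\ga^*g)(y)|=|g(P_\ga y-P_\theta P_\ga y)|\le\de.$$
So we may add $g$ and all the $P^*_\ga g$ to the functionals of $p^S$. The resulting extension of $r_0$ forces that $g\in F_H$ and $\dist(u',\dot Y)\le\de\nrm{u'}$.

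Since $r_0$ was arbitrary, $H$ contains conditions of both kinds. Back in $V[G]$, the corresponding vectors $u'$ and $v$ are as required in Proposition \ref{prop:crit}. Hence $X$ has an equivalent norm with $d_{\ou}(X,\tnrm\cdot)\ge1/(32\de)$.
\end{proof}

\begin{corollary}
It is consistent with ZFC that every non-separable reflexive space contains an arbitrarily $\ou$-distortable subspace.\qed
\end{corollary}

\subsection{A space which is not $\ou$-distortable}
The argument of James adapts to show that a space containing $c_0(\ou)$ or $\ell_1(\ou)$ is not $\ou$-distortable. The converse fails, even for spaces with an unconditional basis.

\begin{theorem}\label{thm:example}
Let $p_j=1+1/j$. The space $Z=(\sum_{j\ge1}\ell_{p_j}(\ou))_{\ell_1}$ contains neither $c_0$ nor $\ell_1(\ou)$, and it is not $\ou$-distortable.
\end{theorem}

\begin{proof}
The space $Z$ has cotype $2$, so it does not contain $c_0$. It is weakly compactly generated, so it does not contain $\ell_1(\ou)$.

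Let $\nrm\cdot\le\tnrm\cdot\le K\nrm\cdot$ and $0<\vep<1/2$. Let $Z_{j,\ga}$ be the subspace of vectors supported in $[j,\infty)\times[\ga,\ou)$, and set
$$c(j,\ga)=\inf\{\tnrm x:x\in S_{Z_{j,\ga}}\},\qquad c=\sup_{j,\ga}c(j,\ga)\in[1,K].$$
Fix $j_0$ and $\ga_0$ with $c(j_0,\ga_0)\ge(1-\vep)c$, and put $\eta_k=(1-\vep)^k$.

We recursively choose integers $0=n_0<n_1<\cdots$ and $j_0\le j_1\le j_1'<j_2\le j_2'<\cdots$, and unit vectors $(t_{k\al})_{\al<\ou}$ for $k\ge1$, such that

\noindent (a) the vectors $t_{k\al}$, $\al<\ou$, have pairwise disjoint finite supports contained in $[j_k,j_k']\times[\ga_0,\ou)$, and $\tnrm{t_{k\al}}\le(1+\vep)c$;

\noindent (b) $n_k^{-(1-1/p_{j_k})}\ge1-\vep$;

\noindent (c) $j_k'\,n_{l-1}^{-(1-1/q_k)}\le\vep^2\eta_l$ whenever $1\le k\le l-2$, where $q_k=p_{j'_k}$.

\noindent At stage $k$ we first choose $n_k$ so that (c) holds for $l=k+1$, and then $j_k$ so that (b) holds. Since $c(j_k,\ga)\le c$ for all $\ga$, there are uncountably many disjointly and finitely supported unit vectors $t\in Z_{j_k,\ga_0}$ with $\tnrm t\le(1+\vep)c$. Uncountably many of them admit the same $j_k'$, which gives (a).

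For a finitely supported family of scalars $a=(a_\al)$, write $T_ka=\sum_\al a_\al t_{k\al}$. By (a), (b) and H\"older's inequality in each summand of $Z$,
\begin{equation}\label{eq:two}
(1-\vep)\max_{|s|\le n_k}\sum_{\al\in s}|a_\al|\le\nrm{T_ka}\le j_k'\nrm a_{q_k}.
\end{equation}
Let $Y$ be the closed span of the vectors $x_\al=\sum_k\eta_kt_{k\al}$, $\al<\ou$. It is a non-separable subspace of $Z_{j_0,\ga_0}$, so $\tnrm x\ge(1-\vep)c\nrm x$ on $Y$. We look for a matching upper estimate for $x=\sum a_\al x_\al=\sum_k\eta_kT_ka$.

List the coordinates of $a$ in decreasing order of modulus, and let $a^{(l)}$ be the part of $a$ formed by those in positions $n_{l-1}+1,\dots,n_l$. Put
$$M_l=\nrm{a^{(1)}}_1+\dots+\nrm{a^{(l)}}_1,\qquad\sigma=\sum_{l\ge1}\eta_lM_l.$$
The vectors $T_ka$ lie in disjoint groups of summands of $Z$, so \eqref{eq:two} gives $\nrm x\ge(1-\vep)\sigma$.

For $l\ge2$ we have $\nrm{a^{(l)}}_\infty\le M_l/n_{l-1}$, and hence $\nrm{a^{(l)}}_{q_k}\le M_l\,n_{l-1}^{-(1-1/q_k)}$. By \eqref{eq:two} and (c), it follows that $\nrm{T_ka^{(l)}}\le\vep^2\eta_lM_l$ for $l\ge k+2$. Using (a) and the triangle inequality for the parts $a^{(l)}$ with $l\le k+1$, we get
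$$\tnrm{T_ka}\le(1+\vep)c\,M_{k+1}+K\vep^2\sigma.$$
Now $\sum_k\eta_kM_{k+1}\le\sigma/(1-\vep)$ and $\sum_k\eta_k\le1/\vep$. Therefore
$$(1-\vep)c\nrm x\le\tnrm x\le\Big(\frac{(1+\vep)c}{(1-\vep)^2}+\frac{K\vep}{1-\vep}\Big)\nrm x\qquad(x\in Y).$$
Letting $\vep\to0$, we conclude that $d_{\ou}(Z,\tnrm\cdot)=1$.
\end{proof}

\begin{remark}
The obstacle to proving the conclusion of Theorem \ref{thm:cohen} in ZFC by this method is that Lemma \ref{lem:brouwer} says nothing about $f$ on $L_n$ for $n\notin S$. An unconditional resolution allows one to discard that part of $f$, and forcing allows one to keep the vectors on which it is large out of $B_H$. We do not know whether, in some other model of ZFC, there is a reflexive space of density $\ou$ which is not arbitrarily $\ou$-distortable. By Theorem \ref{thm:unc} and Proposition \ref{prop:umd}, such a space could have neither an unconditional basis nor the UMD property.
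\end{remark}

\end{document}
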